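# A short proof of the weak equivalence of Delaunay and offset trifiltrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso, Kerber, Lam, Lesnick and Rathod proved that the sublevel Delaunay, Delaunay–Čech and offset trifiltrations of a function $\gamma\colon X\to\mathbb R^2$ on a point cloud are weakly equivalent. We give a short elementary proof. One rule pairs up the superfluous simplices of the Čech complex, and one interpolation between two balls shows that the rule is consistent. The proof treats both Delaunay models at once and yields simplicial collapses. It needs no general position and works for any number of functions.

## 1. Introduction

### Previous results

Bauer and Edelsbrunner [3] proved that the Čech complex of a point set in general position collapses to its Delaunay–Čech complex, which collapses to its Delaunay complex. They use the Karush–Kuhn–Tucker conditions and general position to show that certain radius functions are generalized discrete Morse functions, and they build the collapses from the resulting gradients. Alonso, Kerber, Lam and Lesnick [2, Corollary 3.4] extended this approach to point clouds with one real function.

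The case of two functions is the main theorem of Alonso, Kerber, Lam, Lesnick and Rathod [1, Theorem 6.1]. Their proof, the only one I know, has two parts.

* For the Delaunay trifiltration, they build a mapping telescope in $\mathbb R^{d+2}$ and cover it by non-convex "telescopic Voronoi balls". They prove that the cover is good and identify its nerve by a case analysis.
* For the Delaunay–Čech trifiltration, they build a second space in $\mathbb R^{2d+2}$ with a second good cover, adapting a construction of Blaser and Brun [5].

Both parts use a functorial nerve theorem for closed semi-algebraic covers. The authors expect that a discrete Morse argument would also work, but do not give one.

### What is new

We give a direct collapsing proof that uses no result of [1], [2], [3] or [5]. Its only geometric tool is the convex combination of the equations of two spheres. There are no telescopes, Voronoi cells, semi-algebraic sets or optimality conditions, and there is no case analysis on the maxima of a simplex. The only theorem quoted is the standard nerve theorem for convex sets, which compares a union of balls with its Čech complex.

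The resulting Theorem 1 strengthens [1, Theorem 6.1] in three ways.

1. The inclusions Delaunay $\subseteq$ Delaunay–Čech $\subseteq$ Čech are realized by simplicial collapses, all given by one pairing.
2. The points need not be in general position.
3. The number $k$ of functions is arbitrary.

The strategy is due to [3]: consider smallest balls that contain one set and exclude another, enlarge the excluded set point by point, and pair simplices by adding or deleting a vertex. Interpolation of spheres is classical, and is used for other purposes in [1, §4] and [2, §2].

The simplification comes from Lemma 3 and the choice of pivot in §3.2. Together they give a pairing that preserves the Čech radius and the Delaunay radius simultaneously, whether or not the latter is finite. The functions then add almost no work, because the pivot is never a maximum of the simplex.

The proof is in §3. For completeness, §4 also derives the size and time bounds of [1], for every $k\ge 1$.

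## 2. Statement

Let $X\subset\mathbb R^d$ be finite, with $d\ge1$, and let $\gamma=(\gamma_1,\dots,\gamma_k)\colon X\to\mathbb R^k$. For each $i$, let $<_i$ be the total order on $X$ given by $\gamma_i$, with ties broken in any fixed way. We give $\mathbb R^k$ the product order and put $X_p=\{x\in X:\gamma(x)\le p\}$.

A *simplex* is a non-empty subset $\sigma\subseteq X$. We write $\sigma+w=\sigma\cup\{w\}$ and $\sigma-w=\sigma\setminus\{w\}$, so one of these two sets equals $\sigma$. Let $\max_i\sigma$ be the $<_i$-largest point of $\sigma$, and let $\gamma(\sigma)$ be the coordinatewise maximum of $\gamma$ on $\sigma$. The *lower set* of $\sigma$ is
$$L_\sigma=\{w\in X:\ w<_i\max\nolimits_i\sigma\ \text{ for all } i\}.$$

Balls are closed and may have radius $0$. A ball *avoids* $A\subseteq X$ if its interior contains no point of $A$. Define
$$\rho(\sigma,A)=\text{the least radius of a ball that contains }\sigma\text{ and avoids }A,$$
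with $\rho(\sigma,A)=\infty$ if there is no such ball. A finite value is attained, by compactness. The function $\rho$ is non-decreasing in both arguments. Put
$$m_\sigma=\rho(\sigma,\varnothing),\qquad \omega_\sigma=\rho(\sigma,L_\sigma).$$
Then $m_\sigma\le\omega_\sigma$, and $\gamma(\sigma)$, $L_\sigma$, $m_\sigma$, $\omega_\sigma$ are all non-decreasing in $\sigma$.

The *incremental Delaunay complex* is $\mathcal I=\{\sigma:\omega_\sigma<\infty\}$. For $(p,r)\in\mathbb R^k\times[0,\infty)$, the sublevel *offset*, *Čech*, *Delaunay–Čech* and *Delaunay* filtrations are
$$
\begin{aligned}
\mathcal O_{p,r}&=\textstyle\bigcup_{x\in X_p}\mathrm{Ball}_r(x),\\
\mathcal C_{p,r}&=\{\sigma:\gamma(\sigma)\le p,\ m_\sigma\le r\},\\
\mathcal{DC}_{p,r}&=\{\sigma:\gamma(\sigma)\le p,\ m_\sigma\le r,\ \omega_\sigma<\infty\},\\
\mathcal D_{p,r}&=\{\sigma:\gamma(\sigma)\le p,\ \omega_\sigma\le r\}.
\end{aligned}
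$$

**These are the objects of [1].** There $k=2$ and both $\gamma_i$ are injective. Write $x=\max_1\sigma$ and $y=\max_2\sigma$, so that $L_\sigma=X_{\gamma(\sigma)}\setminus\{x,y\}$. A *witness* of $\sigma$ in [1, Definition 3.1] is a sphere that passes through $\sigma\setminus\{x,y\}$, has $x$ and $y$ on or inside it, and has no point of $L_\sigma$ inside it. Since $\sigma\setminus\{x,y\}\subseteq L_\sigma$, the witnesses are exactly the boundaries of the balls that contain $\sigma$ and avoid $L_\sigma$. Hence $\mathcal I$, $\omega$, $\mathcal D$ and $\mathcal{DC}$ agree with those of [1].

Two filtrations are *weakly equivalent* if they are joined by a zigzag of natural transformations whose components are homotopy equivalences. An *elementary collapse* removes from a simplicial complex two simplices $\sigma\subsetneq\tau$, where $\tau$ is the only simplex properly containing $\sigma$. We write $K\searrow K'$ if a sequence of elementary collapses turns $K$ into $K'$. The inclusion $K'\subseteq K$ is then a homotopy equivalence.

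**Theorem 1.** *For every finite $X\subset\mathbb R^d$, every $\gamma\colon X\to\mathbb R^k$ and every $(p,r)$,*
$$\mathcal C_{p,r}\searrow\mathcal{DC}_{p,r}\searrow\mathcal D_{p,r}.$$
*The filtrations $\mathcal D$, $\mathcal{DC}$ and $\mathcal O$ are weakly equivalent.*

The case $k=2$ contains [1, Theorem 6.1], and the case $k=1$ contains the equivalence proved in [2]. The case $k=0$, where $L_\sigma=X$, gives the unweighted Čech–Delaunay collapses of [3].

## 3. Proof of Theorem 1

### 3.1. Interpolating between two balls

Let $B_0,B_1$ be balls with a common point, with centres $c_0,c_1$ and radii $r_0,r_1$. Put $f_i(z)=|z-c_i|^2-r_i^2$ for $i=0,1$. For $t\in[0,1]$,
$$f_t(z):=(1-t)f_0(z)+tf_1(z)=|z-c_t|^2-r_t^2,$$
where $c_t=(1-t)c_0+tc_1$ and
$$r_t^2=(1-t)r_0^2+t\,r_1^2-t(1-t)|c_0-c_1|^2. \tag{1}$$
This number is non-negative, because $f_t\le0$ at the common point. So $B_t=\{f_t\le 0\}$ is a ball of radius $r_t$ with interior $\{f_t<0\}$. Since $f_t$ is a convex combination of $f_0$ and $f_1$:

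> $B_t$ contains every point that both $B_0$ and $B_1$ contain, and avoids every set that both avoid.

The first lemma is well known.

**Lemma 2.** *Every simplex $\sigma$ has a unique smallest enclosing ball $B_\sigma$. If $w\in X$ is interior to $B_\sigma$, then $\sigma-w\ne\varnothing$ and $B_{\sigma-w}=B_{\sigma+w}=B_\sigma$.*

*Proof.* If $B_0\neq B_1$ were both smallest, then $B_{1/2}$ would be a smaller enclosing ball, by (1).

Let $w$ be interior to $B_0=B_\sigma$. Clearly $B_{\sigma+w}=B_\sigma$. The radius is positive, so $|\sigma|\ge2$ and $\sigma-w\neq\varnothing$. Suppose a smaller ball $B_1$ contained $\sigma-w$. For small $t>0$, the ball $B_t$ would then contain $\sigma$ and be smaller than $B_\sigma$, which is impossible. ∎

**Lemma 3.** *Let $A+w\subseteq L\subseteq X$, let $\sigma-w\neq\varnothing$, and let $R\in(0,\infty]$. If*
$$\rho(\sigma,A)<\rho(\sigma,A+w)=\rho(\sigma,L)=R,$$
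*then the same relations hold, with the same $R$, for $\sigma-w$ and for $\sigma+w$.*

*Proof.* Let $B_0$ realize $\rho(\sigma,A)$. Its radius $r_0$ is less than $R$, so it does not avoid $A+w$. Thus $w$ is interior to $B_0$, and $\rho(\sigma\pm w,A)\le r_0<R$.

*Claim: if a ball $B_1$ of radius $r_1\le R$ contains $\sigma-w$ and avoids $A+w$, then $r_1=R$ and $w\in B_1$.* (For $R=\infty$, this says that no such ball exists.)

Indeed, $f_0(w)<0\le f_1(w)$, so $f_t(w)=0$ for some $t\in(0,1]$. This $B_t$ contains $\sigma$ and avoids $A+w$, so $r_t\ge R$. If $t<1$, then (1) gives $r_t<R$. Hence $t=1$, which proves the claim.

The claim gives $\rho(\sigma-w,A+w)\ge R$. We also have $\rho(\sigma+w,L)\le R$. This is trivial if $R=\infty$; otherwise, by the claim, a ball realizing $\rho(\sigma,L)$ contains $w$. By monotonicity,
$$R\le\rho(\sigma-w,A+w)\le\rho(\sigma\pm w,A+w)\le\rho(\sigma\pm w,L)\le\rho(\sigma+w,L)\le R.\qquad∎$$

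### 3.2. The pairing

Call $\sigma$ *superfluous* if $m_\sigma<\omega_\sigma$. For such a simplex, list the points of $L_\sigma$ as $w_1,\dots,w_\ell$, from farthest to nearest to the centre of $B_\sigma$. Break ties by one fixed order on $X$, so that the list depends only on $B_\sigma$ and $L_\sigma$. With $A_j=\{w_1,\dots,w_j\}$, we have
$$m_\sigma=\rho(\sigma,A_0)\le\rho(\sigma,A_1)\le\dots\le\rho(\sigma,A_\ell)=\omega_\sigma .$$
Let $j=j_\sigma\ge1$ be the first index with $\rho(\sigma,A_j)=\omega_\sigma$, and call $w_\sigma=w_j$ the *pivot* of $\sigma$. Define $\sigma^*$ by deleting the pivot from $\sigma$ if it is present, and adding it otherwise.

Passing from $\sigma$ to $\sigma^*$ preserves all the data just used.

* **The ball $B_\sigma$, and hence $m_\sigma$.** Since $\rho(\sigma,A_j)>m_\sigma$, some point of $A_j$ is interior to $B_\sigma$. The pivot is a point of $A_j$ nearest to the centre, so it is interior too. By Lemma 2, $\sigma-w_\sigma\ne\varnothing$ and $B_{\sigma^*}=B_\sigma$.
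* **The set $L_\sigma$ and the value $\gamma(\sigma)$.** The pivot lies in $L_\sigma$, so adding or deleting it changes none of the points $\max_i\sigma$.
* **The numbers $\omega_\sigma$ and $j_\sigma$.** By the previous two items, $\sigma$ and $\sigma^*$ have the same list. Apply Lemma 3 with $A=A_{j-1}$, $w=w_j$, $L=L_\sigma$ and $R=\omega_\sigma$.

So $\sigma^*$ is superfluous and has the same pivot. The superfluous simplices are therefore partitioned into *pairs* $\{\sigma-w_\sigma,\ \sigma+w_\sigma\}$, and $\gamma$, $m$, $\omega$ are constant on each pair.

### 3.3. Removing the pairs

Give each superfluous simplex the key
$$\kappa(\sigma)=\bigl(m_\sigma,\ \omega_\sigma,\ |L_\sigma|,\ -j_\sigma,\ |\sigma+w_\sigma|\bigr),$$
and compare keys lexicographically. The key is constant on each pair. Moreover,
$$\text{if }\sigma\subseteq\tau\text{ lie in different pairs, then }\kappa(\sigma)<\kappa(\tau). \tag{2}$$

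To see this, recall that the first three entries are non-decreasing under inclusion. Suppose they agree for $\sigma$ and $\tau$. Then $L_\sigma=L_\tau$, and $B_\sigma=B_\tau$ by uniqueness, so the two lists agree. From $\rho(\tau,A_{j_\sigma})\ge\rho(\sigma,A_{j_\sigma})=\omega_\tau$ we get $j_\tau\le j_\sigma$. If also $j_\tau=j_\sigma$, the two simplices have the same pivot $w$. Since their pairs differ, $\sigma+w\subsetneq\tau+w$. This proves (2).

Now let $K'\subsetneq K$ be simplicial complexes such that $K\setminus K'$ is a union of pairs. Choose such a pair with the largest key, and let $\sigma$ be its smaller member. Every simplex of $K$ containing $\sigma$ lies in $K\setminus K'$, because $K'$ is a complex. By (2), it belongs to the chosen pair. Removing this pair is therefore an elementary collapse, and by induction $K\searrow K'$.

Finally, consider
$$
\begin{aligned}
\mathcal C_{p,r}\setminus\mathcal{DC}_{p,r}&=\{\sigma:\gamma(\sigma)\le p,\ m_\sigma\le r,\ \omega_\sigma=\infty\},\\
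\mathcal{DC}_{p,r}\setminus\mathcal D_{p,r}&=\{\sigma:\gamma(\sigma)\le p,\ m_\sigma\le r<\omega_\sigma<\infty\}.
\end{aligned}
$$
Both sets consist of superfluous simplices, and membership depends only on $\gamma$, $m$ and $\omega$. So both are unions of pairs, and $\mathcal C_{p,r}\searrow\mathcal{DC}_{p,r}\searrow\mathcal D_{p,r}$.

### 3.4. From Čech complexes to offsets

This step is standard. We use the following form of the nerve theorem, where $\Delta^J$ is the geometric simplex with vertex set $J$.

**Nerve theorem for convex sets** [4, §3]. *Let $(C_i)_{i\in I}$ be a finite family of closed convex sets in $\mathbb R^d$. The projections from $\bigcup_{\varnothing\ne J\subseteq I}\bigl(\bigcap_{i\in J}C_i\bigr)\times\Delta^J$ to $\bigcup_iC_i$ and to the nerve of the family are homotopy equivalences.*

The balls $\mathrm{Ball}_r(x)$, $x\in X_p$, have union $\mathcal O_{p,r}$ and nerve $\mathcal C_{p,r}$. The spaces
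$$Z_{p,r}=\bigcup_{\varnothing\neq\sigma\subseteq X_p}\Bigl(\bigcap_{x\in\sigma}\mathrm{Ball}_r(x)\Bigr)\times\Delta^\sigma$$
increase with $(p,r)$, and the two projections commute with the inclusions. Hence
$$\mathcal O\longleftarrow Z\longrightarrow\mathcal C\hookleftarrow\mathcal{DC}\hookleftarrow\mathcal D$$
is a zigzag of natural transformations whose components are homotopy equivalences. This proves Theorem 1. ∎

## 4. Complement: size and computation

The paper [1] also bounds the size of its trifiltrations and the time needed to compute them. Those bounds are the case $k=2$ of the following proposition, which is independent of Theorem 1.

Here $d,k\ge1$ are constants, $n=|X|$, and time is measured on a real RAM. As in [1], we now assume *general position*: every non-empty $Q\subseteq X$ with at most $d+1$ points is affinely independent, and no other point of $X$ lies on its smallest circumsphere.

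**Proposition 4.** *The complex $\mathcal I$ has $O(n^{\lceil (d+1)/2\rceil+k-1})$ simplices. It can be computed, together with $\gamma(\sigma)$, $m_\sigma$ and $\omega_\sigma$ for all $\sigma\in\mathcal I$, in time $O(n^{\lceil d/2\rceil+k})$.*

We use three earlier results. The first two are also inputs to [1].

* **(a)** For $k=1$, the complex $\mathcal I$ has $O(n^{\lceil (d+1)/2\rceil})$ simplices [2, Theorem 2.6].
* **(b)** The Delaunay triangulation $\mathrm{Del}(Y)=\{\varnothing\ne\tau\subseteq Y:\rho(\tau,Y)<\infty\}$ of a set $Y\subseteq X$ has $O(n^{\lceil d/2\rceil})$ simplices. It can be updated within this time bound when a point is inserted; see [2, §2].
* **(c)** A convex quadratic program with a constant number of variables can be solved in time linear in the number of its linear constraints [6].

*Proof of the size bound.* Let $N_k$ be the largest size of $\mathcal I$ over all sets of at most $n$ points in general position with $k$ total orders. Let $k\ge2$, let $\sigma\in\mathcal I$ have at least two points, and put $x=\max_k\sigma$. Equip $Y=\{w:w<_kx\}$ with the first $k-1$ orders. The lower set of $\sigma-x$ in $Y$ is contained in $L_\sigma$, so $\sigma-x$ belongs to the incremental complex of $Y$. Thus $N_k\le n(1+N_{k-1})$, and (a) gives the bound.

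*Proof of the time bound.* Describe a ball by its centre $c$ and by $h=|c|^2-r^2$. Then $\rho(\sigma,A)^2$ is the minimum of $|c|^2-h$ subject to linear constraints: the quantity $|z|^2-2\langle c,z\rangle+h$ must be $\le0$ for $z\in\sigma$ and $\ge 0$ for $z\in A$. By (c), computing $\rho(\sigma,A)$ takes time $O(|\sigma|+|A|)$.

For $u\in X^k$, put $U=\{u_1,\dots,u_k\}$ and $L(u)=\{w:w<_iu_i\text{ for all }i\}$. Fix $u_1,\dots,u_{k-1}$ and let $u_k$ increase along $<_k$. The set $L(u)$ starts empty and gains at most one point at each step. By (b), we obtain $\mathrm{Del}(L(u))$ in time $O(n^{\lceil d/2\rceil})$ per tuple $u$.

The tuple $u$ is the tuple of maxima of some simplex exactly when $\max_iU=u_i$ for all $i$. In that case, the simplices with these maxima are the sets $U\cup\tau$ with $\tau\subseteq L(u)$, and their lower set is $L(u)$. Such a simplex can belong to $\mathcal I$ only if $\tau\in\mathrm{Del}(L(u))\cup\{\varnothing\}$. For each such $\tau$, put
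$$S_\tau=\{w\in L(u):\tau+w\in\mathrm{Del}(L(u))\}.$$

We claim that a ball $B_1$ containing $\tau$ and avoiding $S_\tau$ avoids all of $L(u)$. This is clear for $\tau=\varnothing$, since $S_\varnothing=L(u)$. Otherwise, take a ball $B_0\supseteq\tau$ that avoids $L(u)$, and let $t\in[0,1]$ be largest such that $B_t$ avoids $L(u)$. If $t<1$, some $w\in L(u)$ has $f_t(w)=0>f_1(w)$. Then $B_t$ shows that $w\in S_\tau$, contradicting that $B_1$ avoids $S_\tau$.

Consequently $\omega_{U\cup\tau}=\rho(U\cup\tau,S_\tau)$. We compute this value and keep the simplex if it is finite. Its values $m$ and $\gamma$ take constant time, since $|U\cup\tau|\le k+d+1$. The sets $S_\tau$ are read off from the face incidences of $\mathrm{Del}(L(u))$, and
$$\sum_\tau|S_\tau|\le2(d+1)\,|\mathrm{Del}(L(u))|.$$
So each of the $n^k$ tuples costs $O(n^{\lceil d/2\rceil})$. ∎
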